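# Upper limits set by causality on the tidal deformability of a neutron star when one radius is known

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causality limits the tidal deformability of a neutron star of given mass, but the limit is reached only by a star with the largest allowed radius. We find the stronger limits that hold once a radius is known. We assume a known equation of state (EOS) below a matching pressure and any causal EOS above it, with phase transitions allowed. We prove that, at given mass and radius, every electric tidal deformability is largest for an EOS with one density jump at the matching pressure and $v_{\rm sound}=c$ above it. We then prove that an EOS of this form passing through the mass and radius of one star bounds the deformabilities, radii and masses of all heavier stars on the same stable branch. This also establishes, for connected branches, a radius bound that Kurkela and Malik found numerically. The proofs are analytic and hold in full general relativity.

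## I. INTRODUCTION

The leading imprint of neutron-star matter on an inspiral waveform is set by the dimensionless tidal deformability $\Lambda$. X-ray observations measure a second property of the same matter, the radius $R$. Because all cold neutron stars share one EOS, a radius measured at one mass should restrict $\Lambda$ at that mass and at others. We ask how much of this restriction follows from causality alone.

Following the maximum-mass construction of Rhoades and Ruffini [1], Van Oeveren and Friedman [2] joined a low-density EOS continuously to one with $v_{\rm sound}=c$ and computed an upper limit on $\Lambda$ at each mass $M$ (see also [3]). Later work added a density jump at the match and used the resulting family to bound radii and deformabilities [4,5]. Sun and Lattimer [6] recently treated these fixed-mass limits by optimal control, finding the signs of the switching functions by numerical integration.

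Less is known when a radius is given. Love–compactness curves of neutron stars have been compared numerically with those of maximally stiff stars [7]. Kurkela and Malik [8] sampled large ensembles of EOSs and found that the family with a jump traces the largest $R(2M_\odot)$ at given $R(1.4M_\odot)$. It has also been argued that this family gives the largest maximum mass compatible with one measured mass and radius [5,6]. We know of no proof of these conditional bounds. They do not follow from the rule that stiffer matter makes larger stars, because the competing EOSs cross. The extremal one is softer at low pressure and stiffer at high pressure.

In this work we prove two such limits. Theorem 1 gives the sharp upper limit on each deformability $\Lambda_\ell$, $\ell\ge2$, at given $M$ and $R$, with no assumption of stability. Theorem 2 bounds the deformabilities and radius of a stable star in terms of the mass and radius of a lighter one. The limit of [2] is the case in which no radius is known.

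We set $G=c=1$. A dot denotes $r\,d/dr$.

## II. METHOD

### A. Causal EOS

Write the energy density as $\epsilon=p+2\beta(p)$. The conditions $0\le dp/d\epsilon\le1$ say that $\beta$ is nondecreasing. We call an EOS *causal* if $\beta$ is nondecreasing, is piecewise smooth with finitely many break points, and has $\beta(0^+)>0$. The last condition holds for cold matter, which is solid at zero pressure. Jumps of $\beta$ are first-order phase transitions.

Fix a causal EOS $\epsilon_{\rm low}$ below a matching pressure $p_m>0$, and let $B_m=\beta(p_m^-)$. A causal EOS that agrees with it below $p_m$ is *admissible*. The part of a star with $p>p_m$ is its *core*, and the rest is its *envelope*. The extremal EOSs will be the constant-sound-speed models [5,9]

$$
\epsilon_B(p)=\begin{cases}\epsilon_{\rm low}(p),&p<p_m,\\ p+2B,&p>p_m,\end{cases}\qquad B\ge B_m . \tag{1}
$$

The density jump is $2(B-B_m)$. The EOS of [2] has $B=B_m$.

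### B. Static, spherical stars

Let $g_{tt}=-e^{2\nu}$, $V=4\pi r^3/3$ and $\bar\epsilon=m/V$. The Tolman–Oppenheimer–Volkoff (TOV) equations are

$$
\dot m=4\pi r^3\epsilon,\qquad \dot p=-(\epsilon+p)y,\qquad y\equiv\dot\nu=\frac{m+4\pi r^3p}{r-2m}. \tag{2}
$$

A *star* is a solution that is regular at the center and is joined to vacuum where $p=0$. Define

$$
a=\sqrt{1-2m/r},\qquad b=ay,\qquad J=a+b=\frac{1-m/r+4\pi r^2p}{a},
$$

$$
S=\frac{4\pi r^2(\epsilon+p)}{a^2},\qquad w=\frac{8\pi r^2p}{a^2},\qquad \rho=\frac{\bar\epsilon-\epsilon}{\epsilon+p}.
$$

With $\kappa=d\epsilon/dp$, Eqs. (2) give

$$
3y=w+S(1+\rho),\qquad \dot a/a=y-S, \tag{3}
$$

$$
\dot y=S(1+y)+w-y-2y^2=2y(1-y)+S(y-\rho), \tag{4}
$$

$$
\dot\rho=-3\rho+\kappa y+(\kappa+1)y\rho, \tag{5}
$$

$$
\dot J=4J-2a-(1+J^2)/a. \tag{6}
$$

The density does not appear in Eq. (6). The level curves of $J$ are the parabolas used by Bondi [10] (see also [11]).

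**Lemma 1.** *Let two solutions of (2) with $m,\epsilon,p\ge0$, one of them marked by an asterisk, have the same $r$, $m$ and $p$ at some point. Follow them inward.*

*(a) As long as $m_*(r)\le m(r)$, we have $J_*(r)\le J(r)$.*

*(b) As long as $r_*(m)\ge r(m)$, we have $p_*(m)\le p(m)$.*

*Proof.* Since $J\ge1\ge a$, the right side of (6) is nondecreasing in $a$. In (a) we have $a\le a_*$, so comparison of the two scalar equations inward gives $J\ge J_*$.

For (b), fix a mass $m_1$. Continue the starred solution inward from $r_*(m_1)$ to $r(m_1)$ with $\epsilon=0$. Its mass stays equal to $m_1$, so (a) applies, and its pressure does not decrease. At $r(m_1)$ the two masses agree, so $J_*\le J$ orders the pressures there. ∎

**Lemma 2.** *Every star with a causal EOS has $y<2$ everywhere.*

*Proof.* We have $\rho\ge0$ and $\kappa\ge1$. Hence $\dot\rho\ge y-(3-2y)\rho$, and $\rho$ increases across density jumps. Let $\phi=y/(6-2y)$. Near the center, $\rho\simeq\kappa y/5>\phi$.

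Suppose that $\rho=\phi$ at a point where $y\le2$. Equations (3) and (4) then give $\dot y\le y(12+y-4y^2)/(6-y)$, so

$$
\dot\rho-\dot\phi\ \ge\ \frac{6y\,(6-10y+5y^2)}{(6-2y)^2(6-y)}>0 .
$$

Thus $\rho\ge\phi$ as long as $y\le2$. At a first point with $y=2$ we would have $\rho\ge1$ and $S\le3$. Then $\dot y=-4+S(2-\rho)<0$, which is impossible. Outside the star, $y$ decreases. ∎

### C. Comparing tidal deformabilities

The static polar perturbation $H$ of multipole order $\ell$ obeys [12,13]

$$
\frac{1}{are^\nu}\bigl(are^\nu\dot H\bigr)^{\displaystyle\cdot}=\Bigl[\frac{\ell(\ell+1)}{a^2}+4y^2-(\kappa+5)S-2w\Bigr]H. \tag{7}
$$

At a density jump, $\kappa$ contains a delta function. Outside the star, the regular solution is proportional to $P_\ell^2(r/M-1)+c\,Q_\ell^2(r/M-1)$. Here the Legendre functions are taken positive, with $P_\ell^2$ growing and $Q_\ell^2$ decaying. The constant $c$ is the dimensionless deformability $\Lambda_\ell$ times a positive number that depends only on $\ell$, and $\Lambda_2=\Lambda$.

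For $\ell=1$, Eq. (7) has the solution $H_1=b/(re^\nu)$. To verify this, use (2) to differentiate

$$
are^\nu\dot H_1=4\pi r^2(\epsilon+3p)-2Jb .
$$

The same expression shows that $H_1$ obeys the junction conditions at density jumps. Put $H=H_1\psi$, $W=b^2/(re^\nu)$ and $Z=aW\dot\psi/\psi$. Then $Z$ is continuous, and

$$
\dot Z=(\ell-1)(\ell+2)\frac{W}{a}-\frac{Z^2}{aW}. \tag{8}
$$

This is a relativistic form of the Clairaut–Radau equation. Related equations without the sound speed appear in [14,15]. Near the center $Z\simeq(\ell-1)W$ is positive and $O(r^3)$, and (8) keeps it positive and finite.

**Lemma 3.** *Let two stars with causal EOSs have the same mass, and let $m(r)\ge m_*(r)$ for all $r$. Then $\Lambda_\ell\le\Lambda_{\ell*}$ for every $\ell\ge2$. Equality holds only if $m\equiv m_*$.*

*Proof.* Apply Lemma 1(a) from a radius outside both stars. At each $r$ we get $a\le a_*$ and $J\ge J_*$. Hence $b\ge b_*$ and $y\ge y_*$, and so $\nu\le\nu_*$. It follows that $W/a\ge W_*/a_*$, strictly wherever $m>m_*$.

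Lemma 2 gives $a>J/3\ge J_*/3$. The function $u(J_*-u)^2$ decreases on $J_*/3\le u\le J_*$, so

$$
ab^2\ge a(J_*-a)^2\ge a_*b_*^2 .
$$

Thus $aW\ge a_*W_*$ as well. Both coefficients in (8) are therefore ordered. Since $Z-Z_*\to0$ at the center, we obtain $Z\ge Z_*$. The inequality is strict outside the stars unless the profiles agree.

Because $\psi$ is positive and increasing, $H$ cannot decay as fast as $Q_\ell^2$. We may therefore normalize it to $P_\ell^2+cQ_\ell^2>0$. Outside both stars, $Z-Z_*$ has the sign of

$$
\dot HH_*-H\dot H_*=(c_*-c)\bigl(\dot P_\ell^2Q_\ell^2-P_\ell^2\dot Q_\ell^2\bigr).
$$

The last factor is positive. ∎

### D. Replacing the core

With $m$ as the independent variable, the TOV equations are

$$
\frac{dV}{dm}=\frac1\epsilon,\qquad -\frac{dp}{dm}=\Psi\equiv\Bigl(1+\frac p\epsilon\Bigr)\frac{m+4\pi r^3p}{4\pi r^3(r-2m)}. \tag{9}
$$

The function $\Psi$ increases with $p$ and decreases with $r$ and with $\epsilon$. A *stiff core* is a regular solution with $\epsilon=p+2B$ and constant $B>0$, cut off at a positive pressure.

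**Lemma 4.** *Let the core of an admissible star have radius $r_0$ and mass $m_0$. There is a largest $B$ for which a stiff core with boundary pressure $p_m$ has this radius and mass. It satisfies $B\ge\beta(p_m^+)$, and that core has $r_*(m)\ge r(m)$ for $0\le m\le m_0$.*

*Proof.* For $B\ge\beta(p_m^+)$, integrate (9) inward from $(r_0,m_0,p_m)$ with $\epsilon_*=p_*+2B$. As long as $r_*\ge r$, Lemma 1(b) gives $p_*\le p$, so the trial solution stays bounded. Consider

$$
D(m)=\epsilon-\epsilon_*=p-p_*+2[\beta(p)-B].
$$

The bracket is nondecreasing inward. Where $D\le0$ we also have $\Psi\ge\Psi_*$, so $D$ is nondecreasing inward there. Therefore, *once $D\ge0$, it remains so while $r_*\ge r$.* The inward derivative of $V_*-V$ is $-D/(\epsilon\epsilon_*)$.

Call $B>\beta(p_m^+)$ *overdense* if $V_*>V$ for all $0\le m<m_0$. The trial solution then runs out of mass at a positive radius and is not regular. The overdense values form an open set, by continuous dependence and because $D<0$ near $m_0$. They include every $B$ with $2B$ greater than the central density of the star.

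Let $B_+\ge\beta(p_m^+)$ be the smallest number such that all larger values are overdense. The bounds above let us pass to the limit $B\downarrow B_+$. The limiting solution has $V_*\ge V$ and $p_*\le p$ on $(0,m_0]$.

If $B_+=\beta(p_m^+)$, then $D\ge0$ from the start, which forces $V_*\equiv V$. Otherwise $B_+$ is not overdense, by openness, so $V_*-V$ vanishes at some $m\in[0,m_0)$. If this $m$ is positive, $D$ has already become nonnegative, and $V_*-V$ stays zero from there inward.

In every case $V_*(0)=0$ and the pressure is bounded, so the solution is a stiff core. No larger $B$ gives a regular solution. ∎

**Lemma 5.** *Let $\epsilon_*(p)\le\epsilon(p)$ be causal EOSs. For each star of $\epsilon$ there is a star of $\epsilon_*$ with the same mass and with $r_*(m)\ge r(m)$ for all $m$.*

*Proof.* Integrate (9) inward with $\epsilon_*$, starting from mass $M$ and a trial radius $R'>R$. As long as $r_*\ge r$, Lemma 1(b) gives $p_*\le p$. Hence $\epsilon_*\le\epsilon$ at equal $m$, and $V_*-V$ is nonincreasing inward.

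The set of $R'$ for which $V_*>V$ on $[0,M]$ is open. It contains all large $R'$, because the volume traversed is at most $M/\epsilon_*(0^+)$. At its infimum, $V_*\ge V$. If $V_*(0)$ were positive there, monotonicity would put the infimum in the open set. Thus $V_*(0)=0$, and the solution is regular. ∎

### E. Stable cores

Let $\delta$ denote the derivative with respect to central pressure, at fixed $p$ and fixed EOS. If the central pressure is a break point, we take the derivative from below. We call a core *stable* if

$$
\delta m+p\,\delta V>0 \tag{10}
$$

at each pressure in it, including its boundary.

This is weaker than radial stability of the star under perturbations that follow the equilibrium EOS. To see this, note that the left side of (10) is a positive multiple of the Lagrangian pressure change $\Delta p$ in the zero-frequency radial perturbation with displacement $\xi$. Suppose $\Delta p$ vanished inside the star, and continue $r^2e^{-\nu}\xi$ as a constant beyond that point. This trial function makes Chandrasekhar's quadratic form [16] negative, because the potential term has the sign of $w-4y-y^2<0$.

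In a stable core,

$$
\delta m>0. \tag{11}
$$

This holds near the center. At a first zero of $\delta m$, condition (10) would give $\delta r>0$. But $-dm/dp$ is proportional to $r^3/y$, which increases with $r$ at fixed $m$ and $p$. Hence $\delta m$ would be increasing outward at that zero, a contradiction.

Now consider stiff cores, with central pressure $P$, and let $\delta_B=\partial/\partial B$ at fixed $P$ and $p$. In terms of $p$, the TOV equations are

$$
\frac{d(r,m)}{dp}=-\frac ry\left[(0,\,4\pi r^2)+\frac{(1,\,-4\pi r^2p)}{\epsilon+p}\right]. \tag{12}
$$

Per unit $\nu$, the divergence of this flow in the $(r,m)$ plane is $d\ln(r/y)/d\nu-S/y$. By (3), $d\ln(e^\nu/a)/d\nu=S/y$. The weighted Jacobian

$$
\Omega=\frac{e^\nu y}{ar}\,(\delta r\,\delta_Bm-\delta m\,\delta_Br)
$$

therefore changes only through $\partial\epsilon/\partial B=2$:

$$
\frac{d\Omega}{d\nu}=\frac{2e^\nu(\delta m+p\,\delta V)}{a(\epsilon+p)},\qquad \Omega=0\ \text{at the center}. \tag{13}
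$$

So $\Omega>0$ for a stable stiff core, and $(P,B)$ are locally smooth functions of the boundary values $(r,m,p)$. Define

$$
\Gamma=\frac1{2\Omega}\frac{d\Omega}{d\nu}.
$$

**Lemma 6.** *At fixed $B$ and boundary pressure $p$, the stable stiff cores form an interval $p<P<P_{\max}$. On it, $m$ increases and $\Gamma$ decreases strictly with $P$. They satisfy $P+B<e^{28}(p+B)$. A limit of stable stiff cores, with $B>0$ and $P>p>0$, can violate (10) only at its boundary.*

The proof is in Appendix A.

## III. RESULTS

### A. Limit at given mass and radius

**Theorem 1.** *Let a star with a core have an admissible EOS, mass $M$ and radius $R$. There is a largest $B=B_+(M,R)$ for which $\epsilon_B$ has a star of this mass and radius. If $\Lambda_\ell^+(M,R)$ are the deformabilities of that star, then*

$$
\Lambda_\ell\le\Lambda_\ell^+(M,R)\qquad\text{for all }\ell\ge2. \tag{14}
$$

*Equality holds only if the two stars have the same density profile.*

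*Proof.* The values of $M$ and $R$ determine the envelope by inward integration, and hence determine $r_0$ and $m_0$. Replace the core by the stiff core of Lemma 4. The result is a star of $\epsilon_{B_+}$ with the same mass and radius and with $m_*(r)\le m(r)$. Now apply Lemma 3. ∎

Since $\epsilon_{B_+}$ is admissible, the limit (14) cannot be lowered.

### B. Limit set by the radius of a lighter star

Call two stars of one EOS *nested* if their central pressures satisfy $p_m<p_{c1}<p_{c2}$ and their enclosed masses satisfy $m_1(p)<m_2(p)$ for $p_m\le p<p_{c1}$. By (11), any two stars with cores on one connected stable branch are nested. Stars on different branches may also be nested.

**Theorem 2.** *Let star 1 have an admissible EOS, a stable core, mass $M_1$ and radius $R_1$. There is a value $B_1\ge B_m$ with the following properties.*

*(i) The EOS $\epsilon_{B_1}$ has a star with a stable core, mass $M_1$ and radius $R_1$.*

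*(ii) Let star 2 have the same EOS as star 1 and a stable core, and let the pair be nested. Then $\epsilon_{B_1}$ has a star of mass $M_2$ whose radius $R_*$ and deformabilities $\Lambda_{\ell*}$ satisfy*

$$
R_2\le R_*,\qquad \Lambda_{\ell,2}\le\Lambda_{\ell*}\quad\text{for all }\ell\ge2. \tag{15}
$$

*In particular, $M_2$ does not exceed the maximum mass of $\epsilon_{B_1}$.*

*Proof.* The idea is to follow a star outward and match, at each pressure, a stable stiff core to its interior. Below, $\epsilon$ and $\beta$ belong to the actual star and $\Gamma$ to the matched core. We put $\tau=-p$.

*Step 1: the matched core.* For a stiff core, $(\bar\epsilon,p)$ is a smooth function of $(r^2,P,B)$ that equals $(P+2B,P)$ at $r=0$. By the implicit function theorem, near the center of the star there is a stable stiff core with the same $(r,m,p)$. Its parameter $B$ is a smooth function of $p_c-p$ and $p_c$, and tends to $\beta(p_c^-)$ at the center. Because $\Omega>0$, the match continues outward as long as the matched core remains stable.

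A change $\delta'$ of $(r,m)$ at fixed $p$ changes the matched parameter by

$$
\delta'B=\frac{e^\nu y}{ar\,\Omega}\,(\delta r\,\delta'm-\delta m\,\delta'r). \tag{16}
$$

The flow (12) of the star differs from that of the matched core only in its last term. Inserting this difference in (16) and using (13) gives

$$
\frac{dB}{d\tau}=-\frac{2\Gamma\,(B-\beta)}{\epsilon+p}. \tag{17}
$$

If $B-\beta$ were negative anywhere, it would decrease further inward, although it tends to zero at the center. Hence $B$ is nonincreasing outward, and

$$
\beta(p)\le B\le\beta(p_c^-). \tag{18}
$$

*Step 2: dependence on central pressure.* Let $\delta'$ be the derivative with respect to the central pressure of the actual star. Regard $\Gamma$ as a function of $(B,m,p)$. Differentiating (17) gives

$$
\frac{d(\delta'B)}{d\tau}=-k\,\delta'B-\frac{2(B-\beta)}{\epsilon+p}\,\frac{\partial\Gamma}{\partial m}\,\delta'm,\qquad
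k=\frac{2\,[\Gamma+(B-\beta)\,\partial_B\Gamma]}{\epsilon+p}.
$$

The source term is nonnegative, by (11), (18) and Lemma 6. Near the center $\delta'B$ is bounded, $\Gamma\simeq3/(2y)$, and $(B-\beta)\,\partial_B\Gamma=O(1)$. Thus $k\simeq3/[2(p_c-p)]$, which is not integrable there. Variation of constants gives $\delta'B\ge0$.

*Step 3: the match reaches $p_m$.* By (18) and Lemma 6, $B$ and $P$ stay in a compact range. The match can therefore end only at a limiting core with $\delta m+p\,\delta V=0$ at its boundary. There $\Omega$ is still positive, so the match extends smoothly to that point and $\delta'B\ge0$.

At that point $\delta m\ge0$ by continuity, and $(\delta r,\delta m)\ne0$ because $\Omega\neq0$. Hence $\delta r<0$, and

$$
\delta r\,\delta'm-\delta m\,\delta'r=\delta r\,(\delta'm+p\,\delta'V)<0,
$$

since the core of the actual star is stable. By (16), this contradicts $\delta'B\ge0$.

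The match thus exists down to $p_m$. Applied to star 1, it gives a function $B_1(p)$. The value $B_1=B_1(p_m)$ satisfies (i), by (18).

*Step 4: two stars.* Let $B_2(p)$ be the matched parameter of star 2. At $p_{c1}$, Eq. (18) gives $B_2\ge B_1$. Wherever $B_2<B_1$ and $\Gamma_1\ge\Gamma_2$, Eq. (17) shows that $B_2-B_1$ is nondecreasing outward.

The inequality $\Gamma_1>\Gamma_2$ holds near $p_{c1}$, where $\Gamma_1\to\infty$. It also holds near any pressure at which $B_1=B_2$. At such a pressure both matched cores lie on one stable sequence and $m_1<m_2$, so Lemma 6 applies. Consequently $B_2-B_1$ never becomes negative, and

$$
B_1\le B_2(p_m)\le B_+(M_2,R_2).
$$

*Step 5: conclusion.* Lemma 4 replaces star 2 by a star of $\epsilon_{B_+}$ without decreasing $r(m)$. Since $\epsilon_{B_1}\le\epsilon_{B_+}$, Lemma 5 replaces that star by a star of $\epsilon_{B_1}$ with the same mass, again without decreasing $r(m)$. This gives the radius inequality in (15), and Lemma 3 gives the others. ∎

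### C. Comparison with earlier limits

Every admissible EOS satisfies $\epsilon\ge\epsilon_{B_m}$, so Lemmas 3 and 5 reproduce the fixed-mass limit of [2,6]. They also show that a star with a core and with $B>B_m$ lies strictly below that limit. Theorems 1 and 2 therefore improve on it whenever the known radius requires a nonzero density jump.

To apply Theorem 2, one finds the member of the family (1) that passes through $(M_1,R_1)$ with a stable core. One then reads off its largest radius and deformability at $M_2$. These values belong to an admissible EOS, so they are attained whenever the two stars lie on one stable branch of that EOS. We have not shown that only one member passes through a given point. If there are several, the largest of their limits must be used. The reading is informative when $M_2$ exceeds the masses of the stars that have no core.

For a low-density EOS from chiral effective field theory, Kurkela and Malik [8] fit the curve traced by this family as $R(2M_\odot)\simeq1.16\,R(1.4M_\odot)-1.1$ km. Theorem 2 shows that no connected stable branch with the same low-density EOS lies above the curve they fit. It gives the corresponding statement for every pair of masses, for every $\Lambda_\ell$, and for the maximum mass.

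At leading post-Newtonian order, the tidal phase shift at fixed frequency is linear in the deformabilities of the two bodies, with coefficients of one sign [17]. Inserting (14) or (15) therefore bounds this shift for any binary whose neutron stars the theorems cover. We make no claim about the phase near tidal disruption or merger.

## IV. CONCLUSION

We have proved that one known radius replaces the causal limit on tidal deformability by a stronger one. The extremal EOS has a single density jump at the matching pressure and is maximally stiff above it. At the mass of the measured star, the limit is sharp and needs no stability assumption. At higher masses on the same stable branch, an EOS of the same form bounds every electric deformability, the radius and the maximum mass.

Two cases remain open. Theorem 2 does not cover stars on disconnected branches that fail to be nested. It also takes a radius as its input. The evidence of [8] suggests a similar bound with the deformability of the lighter star as input, and our argument does not prove that version.

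## APPENDIX A: ESTIMATES FOR STABLE STIFF CORES

We prove Lemma 6. Throughout, $\kappa=1$ and $B>0$. Thus $0<w<S$, and (3) gives $w<3y/2$. Lemma 2 gives $y<2$. Set

$$
A=4+y-w/y>\tfrac52+y,\qquad d=S-y,\qquad T=y+2y^2-w,\qquad \alpha=(1+2y)d+w .
$$

### 1. Variation along a sequence

A neighboring equilibrium is a zero-frequency radial perturbation. With $\zeta=r^2e^{-\nu}\xi$, the pulsation equation [16] becomes $\ddot\zeta+(S-3)\dot\zeta+yA\zeta=0$. Hence $\chi=\dot\zeta/\zeta$ obeys

$$
\dot\chi=\chi(3-\chi-S)-yA. \tag{A1}
$$

The Lagrangian changes are $\Delta m=-4\pi r^2p\,\xi$ and $\Delta p=-(\epsilon+p)\chi\xi/r$. Shifting to the surface of equal pressure gives $\delta=\lambda\,\partial$, where $\lambda=-\xi/(yr)>0$ and the rescaled variation $\partial$ acts by

$$
\partial\ln r=\chi-y,\qquad \partial m=4\pi r^3(\epsilon\chi+py).
$$

Then $\delta m+p\,\delta V=4\pi r^3(\epsilon+p)\lambda\chi$, so stability means $\chi>0$. At a zero of $\chi$ we have $\dot\chi<0$, which proves the last statement of the lemma. From now on we assume $\chi>0$.

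The definitions of Sec. II B give

$$
\begin{aligned}
-\partial\ln a&=G\equiv y^2+\chi d,\\
\partial y&=(1+2y)G+w(\chi-y)=\chi\alpha+yT,\\
y\,\partial\ln b&=(1+y)G+w(\chi-y),\\
E\equiv\partial\ln(\bar\epsilon+3p)&=3y-w-\chi\rho S/y,\\
\partial\ln(S/y)&=\partial\ln(w/y)=-E .
\end{aligned} \tag{A2}
$$

By (13), $\dot\Omega\propto e^{2\nu}\zeta\chi/a$. Therefore $g=\dot\Omega/\Omega=2y\Gamma$ obeys

$$
\dot g=g\,(3+y-yA/\chi-g). \tag{A3}
$$

Near the center, $g\to3$, $\rho\simeq y/5$ and $\chi\simeq3-(13y-4w)/5$.

### 2. Bounds inside a stable core

Each of the bounds (a)–(d) holds near the center. We check that it cannot fail at a first point of equality.

**(a) $\chi<3(1-\rho)$.** At equality, $\rho<1$, so $S>y$ by (3). Equations (5) and (A1) then give

$$
\dot\rho+\tfrac13\dot\chi=\tfrac23y-\tfrac13(y-3\rho)^2-\tfrac23(2-\rho)S<0 .
$$

It follows that $\rho<1$ everywhere. With (3), this gives

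$$
0<d\le2y-w,\qquad y<2d+w. \tag{A4}
$$

**(b) $\rho<y$.** At equality, $y<1$ and $\dot y-\dot\rho=4y(1-y)>0$. By (4), it follows that $y$ increases while $y\le1$ and never returns below 1.

**(c) $\chi<3-y$.** At equality,

$$
\dot\chi+\dot y=-\chi d+(S+2w-5y)+y(S-3y)<0,
$$

because $S+2w\le\frac32(S+w)\le\frac92y$.

**(d) $\chi>3(1-y)$ while $y\le\frac12$.** At equality,

$$
\dot\chi+3\dot y=2y-7y^2+3yS(1-\rho)+w(1+\chi).
$$

Since $\rho<\frac12$, Eq. (3) gives $S(1-\rho)>(3y-w)/3$. The right side therefore exceeds $2y(1-2y)\ge0$.

We also need a bound on $g$. Since $\chi<3$,

$$
y-yA/\chi<y/6-y^2/3\le\min(y/6,\,1/48).
$$

Equation (A3) and the behavior of $y$ found in (b) then give

$$
g\le3+y/6. \tag{A5}
$$

Finally, $dy/d\nu\ge\frac12$ for $y\le\frac34$, by (4) and (b). For $y\ge\frac34$, Eq. (A1) gives $d\chi/d\nu\le9/(4y)-A<-\frac14$. Thus $\nu$ increases by less than $\frac32+12$ across a stable core. Because $p+B\propto e^{-2\nu}$, this proves the stated bound on $P$.

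### 3. Monotonicity of $\chi$

We use the following rule three times. Suppose $f$ is bounded near the center and $df/d\nu=-kf+h$, with $k\simeq3/y$ there. Since $y\simeq2(\nu-\nu_c)$, variation of constants shows that if $h$ has one sign, then $f$ has that sign.

From (A2),

$$
y\,\partial\ln b=\chi[(1+y)d+w]+y(y+y^2-w).
$$

For $y\ge\frac12$ this is positive because $w<3y/2$. For $y\le\frac12$ it is positive by (A2), because $\chi>y$. Hence $\partial b>0$, and also $\partial y>0$.

Next,

$$
\frac{d(\delta\bar\epsilon)}{d\nu}=-\frac{3\,\delta\bar\epsilon}{y}+\frac{3(\bar\epsilon-\epsilon)\,\delta y}{y^2},
$$

so the rule gives $\delta\bar\epsilon\ge0$. Therefore

$$
0\le E\le3y-w,\qquad \partial A=\partial y+Ew/y\ge\partial y. \tag{A6}
$$

Divide (A1) by $y$ and vary it. The equation for $\delta\chi$ has $k=(2\chi+S-3)/y$ and source

$$
h=\frac{\lambda}{y^2}\Bigl\{yE(\chi S-w)-[y^2+\chi(3-\chi)]\,\partial y\Bigr\}.
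$$

To obtain $\delta\chi\le0$, it suffices by (A6) to show that

$$
[y^2+\chi(3-\chi)]\,\partial y\ \ge\ y\chi S(3y-w). \tag{A7}
$$

*Case $y\le\frac12$.* Here $\frac32<\chi<3-y$, so the bracket exceeds $3y$. By (A2) and (A4),

$$
\partial y\ge\chi\bigl[(1+2y)d+\tfrac23w\bigr]\ge\chi y(3d+w)>\chi yS .
$$

This proves (A7).

*Case $y\ge\frac12$.* Here $T\ge2y-w\ge d>0$. The left side of (A7) is at least

$$
\chi\,\bigl[\alpha y^2+(3-\chi)(\chi\alpha+yT)\bigr].
$$

The bracket is concave in $\chi$, so it is enough to check $\chi=0$ and $\chi=3-y$. At these points it equals $y(\alpha y+3T)$ and $y(3\alpha+yT)$. For the first, we use $2y(1-y)\le\frac12$ and $d\le2y-w$:

$$
\begin{aligned}
\alpha y+3T-S(3y-w)&=3y+3y^2-w(3-2y)+wd-2y(1-y)d\\
&\ge2y+3y^2-w(\tfrac52-2y)\ \ge\ \tfrac72y-\tfrac32w>0 .
\end{aligned}
$$

For the second,

$$
3\alpha+yT-3yS=3(1+y)d+3w+yT-3y^2 .
$$

If $y\le1$, this is positive because $3(1+y)d+3w\ge3y(2d+w)>3y^2$. If $y\ge1$, it is positive because $3w+yT-3y^2=2y^2(y-1)+(3-y)w\ge0$. Thus (A7) holds in both cases, and $\delta\chi\le0$.

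Lowering $P$ therefore cannot lower $\chi$ at any pressure that remains inside the core. Since stability is an open condition, the stable cores form an interval $p<P<P_{\max}$. On this interval $m$ increases, by (11).

### 4. Monotonicity of $\Gamma$

Let $\gamma=b\Gamma=ag/2$. From (3) and (A3),

$$
\frac{d\ln\gamma}{d\nu}=\frac{3-g-S}{y}+2-\frac A\chi .
$$

Vary this equation, using $\partial\ln g=\partial\ln\gamma+G$. The equation for $\delta\ln\gamma$ has $k=g/y$ and source

$$
h=\frac\lambda y\left[g\,\partial\ln b-\frac{3\,\partial y}{y}+ES-\frac{y\,\partial A}{\chi}+\frac{yA\,\partial\chi}{\chi^2}\right].
$$

Now use (A5), (A6), $\partial\chi\le0$, $\partial\ln b=\partial y/y-G$, and $0<y\,\partial\ln b\le3G+w\chi$. The bracket is then at most $-K$, where

$$
K=\tfrac52G+\frac{y\,\partial y}{\chi}-\frac{w\chi}{6}-S(3y-w).
$$

Expanding with (A2), and using $y^2/2<yd+yw/2$ from (A4), we find

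$$
K>\tfrac52\chi d+\frac{y^2T}{\chi}+w\Bigl(\frac{3y}2-\frac\chi6\Bigr)-y(3-2y)d. \tag{A8}
$$

*Case $y\ge\frac12$.* The term in $w$ is positive. Since $T\ge d$, the first two terms sum to at least $y\sqrt{10\,dT}>3yd$. Hence $K>0$.

*Case $y\le\frac12$.* Here $\chi>\frac32$ and $T>-w$, so $y^2T/\chi+3wy/2>0$. From $\rho<\frac12$, $w<S$ and (3) we get $d>y/5$. Hence $w<\frac{15}2d$, and $w\chi/6<\frac54\chi d$. Since $y(3-2y)\le1$, Eq. (A8) gives $K>(\frac54\chi-1)d>0$.

In both cases $h<0$, so $\delta\gamma\le0$. Because $\delta b>0$, the ratio $\Gamma=\gamma/b$ decreases strictly with $P$. This completes the proof of Lemma 6. ∎
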